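\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Large $p$-Colored Subgraphs of Diameter Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Color the edges of $K_n$ with $k$ colors and look for a large diameter two subgraph that uses at most $p$ of them. A star supplies $pn/k$ vertices. Erd\H os and Fowler found the true answer for $p\ge k/2$, and Fowler found it for $p=1$. We prove that the star is asymptotically optimal whenever $p=o(k/\log k)$, and that it is optimal up to an additive term independent of $n$ whenever $k\ge Cp^{12}$. For diameter three and $p\le k^{1/2-\eps}$, we prove that the answer has order $p^{3/2}n/k$.
\end{abstract}

\section{Introduction}

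The monochromatic cliques promised by Ramsey's Theorem may have only logarithmic size. Erd\H os asked what happens when a clique is replaced by a subgraph of diameter two, and with Fowler \cite{EF} he studied the version in which the subgraph may use several colors. For $1\le p\le k$, let $f_d(n,k,p)$ be the largest integer such that every $k$-coloring of the edges of $K_n$ has a subgraph on at least that many vertices with diameter at most $d$ and with at most $p$ colors on its edges. The $p$ most frequent colors at any vertex form a star, so
\[
f_2(n,k,p)\ge 1+\frac{p(n-1)}{k}\ge\frac{pn}{k}.
\]
When is this the truth?

Fowler \cite{F} settled the case $p=1$. For $k\ge3$ the star is optimal up to an additive term independent of $n$, while $f_2(n,2,1)=\lceil 3n/4\rceil$. Erd\H os and Fowler \cite{EF} settled the case $p\ge k/2$, where $f_2(n,k,p)=\frac{k+p}{2k}\,n+O(k)$. I know of no earlier determination of $f_2$ for $1<p<k/2$. Larger diameters have been studied for $p=1$; see Mubayi \cite{M} and Letzter \cite{L}.

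If the subgraph only has to be connected, the problem is a case of a question of Bollob\'as, and colors used together do far better than colors used separately. Liu, Morris and Prince \cite{LMP} showed that for $p\le\sqrt k$ one can connect $\Omega(p^2n/k)$ vertices, and that almost all vertices can be connected once $p/\sqrt k$ is large. Alon, Buci\'c, Christoph and Krivelevich \cite{ABCK} showed that the first bound is tight up to a factor $O(\log k)$. Diameter four already suffices for these lower bounds, as we recall in section 4.

Our main result is that for diameter two there is no such gain, even far beyond $p=\sqrt k$. In section 3 we prove, for $n$ large in terms of $k$, that
\[
f_2(n,k,p)=(1+o(1))\frac{pn}{k}\qquad\text{whenever } p=o(k/\log k).
\]
The coloring is a product of many small random colorings. Before that, in section 2, we use circle graphs to prove the sharper statement
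\[
f_2(n,k,p)=\frac{pn}{k}+O(pk)\qquad\text{whenever } k\ge Cp^{12},
\]
with the star exactly optimal for an arithmetic progression of values of $n$. In section 4 we show, again for large $n$, that
\[
f_3(n,k,p)=\Theta_\eps\!\left(\frac{p^{3/2}n}{k}\right)\qquad\text{whenever } p\le k^{1/2-\eps}.
\]
In this range the gain from using $p$ colors is therefore $p$ for diameter two, $p^{3/2}$ for diameter three, and $p^2$ (up to a factor $\log k$) for every larger diameter. For diameter two, our methods leave open the range in which $p<k/2$ is at least a constant multiple of $k/\log k$.

Throughout, $[a,b]$ is an interval of integers and $S$ is a set of exactly $p$ colors. We use the standard bound $\Pr(X\ge x)\le(e\mu/x)^x$ for a binomial variable $X$ with mean at most $\mu\le x$.

\section{Few Colors}

As in \cite{F}, every color class will be a circle graph, that is, the color of an edge will depend only on the difference of its ends. Fowler gives most colors a single interval of differences. We give each color many short intervals, chosen so that any $p$ colors satisfy few additive relations.

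Let $t=10^5p$, $N=kt$ and $n=2N\ell+1$, where $\ell$ is a positive integer. The vertex set is $\Z_n$. Its nonzero elements are partitioned by the intervals
\[
I_j=[(j-1)\ell+1,\,j\ell],\qquad I_{-j}=-I_j\qquad(1\le j\le N).
\]
Partition $[1,N]$ into $k$ classes of size $t$, one for each color. An edge $\{x,y\}$ with $x-y\in I_j\cup I_{-j}$ gets the color of $j$.

Let $X_S\subset[1,N]$ be the union of the classes of the colors in $S$. A \emph{short relation} on $X_S$ is a nonzero integer vector $\lambda=(\lambda_j)_{j\in X_S}$ with $\sum|\lambda_j|\le6$ such that $\sum\lambda_jj$ is congruent modulo $2N$ to an element of $[-6,6]$.

\begin{lemma}
There is an absolute constant $C$ such that, if $k\ge Cp^{12}$, the partition can be chosen so that for every $S$ the supports of the short relations on $X_S$ cover at most $72p$ elements.
\end{lemma}

\noindent\underline{Proof.} Choose the partition uniformly at random. For fixed $S$ we may regard $X_S$ as a uniformly random sequence of $pt\le N/2$ distinct elements of $[1,N]$. If the supports cover more than $72p$ elements, we can greedily choose $12p$ short relations, each involving a term of the sequence that occurs in none of the earlier ones.

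There are at most $(2pt+1)^6$ possible coefficient vectors for each relation. Fix all $12p$ of them. Reveal the terms in the first relation, then the new terms in the second, and so on. The last term revealed for each relation must solve one of $13$ linear congruences, each having at most $6$ solutions. This has conditional probability at most $156/N$. Hence the probability that some $S$ fails is at most
\[
k^p\left(\frac{156(2pt+1)^6}{N}\right)^{12p}\le k^p\left(\frac{C'p^{11}}{k}\right)^{12p}
\]
for an absolute constant $C'$. This is less than $1$ when $C$ is large. \hfill$\Box$

\begin{lemma}
Suppose $P\subset\Z^B$ contains $0$, has at least five points, and has all $\ell_1$-distances at most $2$. Then some $o\in\Z^B$ is within distance $1$ of every point of $P$.
\end{lemma}

\noindent\underline{Proof.} Represent a vector $x$ by the set of pairs $(j,r)$ with $0<r\le x_j$ or $x_j\le r<0$. Distance becomes the size of the symmetric difference. Thus $P$ consists of the empty set, some singletons and some $2$-sets. Any two of the $2$-sets meet, and every singleton lies in every $2$-set.

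If there is no $2$-set, take $o=0$. If there is exactly one, or if the $2$-sets form a triangle, then $|P|\le4$. Otherwise there are at least two $2$-sets, they share an element $(j,r)$, and no other singleton can occur. Here $r=\pm1$, since $(j,\pm2)$ lies in only one possible $2$-set. Take $o$ to be the vector represented by $\{(j,r)\}$. \hfill$\Box$

\begin{theorem}
There is an absolute constant $C$ such that the following holds for $k\ge Cp^{12}$. If $n\equiv1\pmod{2\cdot10^5pk}$, then
\[
f_2(n,k,p)=1+\frac{p(n-1)}{k}.
\]
For every $n$ we have $pn/k\le f_2(n,k,p)\le pn/k+2\cdot10^5pk$.
\end{theorem}

\noindent\underline{Proof.} Let $n=2N\ell+1$ and use the partition from Lemma 1. Fix $S$. Let $B_0\subset X_S$ be the set covered by the short relations, and let $B=X_S\setminus B_0$. Write $\pm B$ for $B\cup(-B)$, and put
\[
A_0=\{0\}\cup\bigcup_{j\in\pm B_0}I_j,\qquad A=A_0\cup\bigcup_{j\in\pm B}I_j.
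\]
Then $|A|=2pt\ell+1=1+p(n-1)/k$, and $A_0$ is a union of at most $145p$ intervals of length at most $\ell$. Let $U$ be the vertex set of a diameter two subgraph with colors in $S$. Then $U-U\subset A+A$, and after a rotation $0\in U$. We must show that $|U|\le|A|$.

For $j\in B$ let $e_j$ be the corresponding unit vector of $\Z^B$, and let $e_{-j}=-e_j$. Define $v:A\to\Z^B$ by $v=0$ on $A_0$ and $v=e_j$ on $I_j$ for $j\in\pm B$.

\medskip
(1) If at most six elements of $A$ have sum $0$ in $\Z_n$, then their images under $v$ have sum $0$.
\medskip

\noindent\underline{Proof of (1).} Discard zeros and regard the remaining elements as integers $x_i\in I_{j_i}$, so that $|x_i-j_i\ell|\le\ell-1$. Their sum is $gn$ for an integer $g$ with $|g|\le2$. It follows that $\ell\,|\sum j_i-2gN|\le6(\ell-1)+2<6\ell$. Collecting terms in $\sum j_i$ gives either the zero vector or a short relation. In both cases the coefficients on $B$ vanish. This proves (1).

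\medskip
For $u\in U$ write $u=a+a'$ with $a,a'\in A$, and put $\pi(u)=v(a)+v(a')$. By (1), $\pi$ is well defined, and
\[
\pi(u)-\pi(u')=v(a)+v(a')\quad\text{whenever } u,u'\in U,\ a,a'\in A,\ u-u'=a+a'.\tag{2}
\]
In particular $P=\pi(U)$ contains $0$ and has all distances at most $2$.

If $\pi(u)=\pi(u')$, then (2) gives $u-u'\in(A_0+A_0)\cup[-\ell+1,\ell-1]$. So each fiber of $\pi$ has at most $2(146p)^2\ell$ elements. If $|P|\le4$, this gives $|U|\le 2\cdot10^5p^2\ell<|A|$.

We may therefore take $o$ from Lemma 2. Partition $U$ into $U_0=\pi^{-1}(o)$ and the sets $U_j=\pi^{-1}(o+e_j)$ for $j\in\pm B$. At least four of the latter are nonempty. Write $I_j=c_j+[0,\ell-1]$ and $W_j=U_j-c_j$. For distinct $i,j\in\pm B$, (2) gives $U_i-U_j\subset I_i-I_j$ and $U_j-U_0\subset I_j+A_0$. That is,
\[
W_i-W_j\subset[-\ell+1,\ell-1],\qquad W_j-U_0\subset[0,\ell-1]+A_0.\tag{3}
\]

By the first inclusion, all the $W_j$ lie in one interval of length at most $4\ell$, and we may treat them as sets of integers. Let the \emph{span} of a nonempty $W_j$ be $\max W_j-\min W_j+1$. By (3), any two spans have sum at most $2\ell$. Among the nonempty $W_j$ of span at most $\ell$, choose one of largest size. Call it $W$, and write $|W|=\ell-r$ with $r\ge0$. At most one $W_j$ has span greater than $\ell$, and its size is at most $\ell+r$. Hence
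\[
\sum_{j\in\pm B}|U_j|\le2|B|(\ell-r)+2r.\tag{4}
\]

It remains to bound $U_0$. The complement of $A_0$ in $\Z_n$ consists of at most $145p$ maximal intervals, which we call gaps. The length of each is a positive multiple of $\ell$. For a gap $[\alpha,\beta]$, the interval $Q=[\alpha+\ell-1,\beta]$ is nonempty and disjoint from $[0,\ell-1]+A_0$. By (3), $U_0$ is disjoint from $W-Q$.

Choose $w$ with $W\subset w+[0,\ell-1]$. Then $W-Q\subset w-[\alpha,\beta]$, so the sets $W-Q$ coming from different gaps are disjoint. Moreover,
\[
|W-Q|\ge|W|+|Q|-1=(\beta-\alpha+1)-r.
\]
Summing over the gaps gives $|U_0|\le|A_0|+145pr$. Together with (4), this yields
\[
|U|\le|A_0|+2|B|\ell-r\,(2|B|-145p-2)\le|A|,
\]
because $|B|\ge10^5p^2-72p$. The first assertion follows.

For other $n$, duplicate vertices as in \cite{F}. Identifying a vertex with its duplicate does not increase distances, so $f_2(n+1,k,p)\le f_2(n,k,p)+1$. Fewer than $2N$ duplications are needed. Q.E.D.

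\section{Many Colors}

For a graph $G$, let $N[x]$ be the closed neighborhood of $x$. Following \cite{F}, let $J(G)$ join two vertices when their distance in $G$ exceeds two, that is, when their closed neighborhoods are disjoint. A diameter two subgraph of $G$ is an independent set in $J(G)$.

A random coloring of a complete graph on about $(k/p)^2$ vertices makes these independent sets small for almost every $S$. It cannot do so for every $S$ when $p$ is large, because it may have fewer than $p$ edges. We will combine many such colorings in such a way that a bad one affects only a small part of the vertex set.

Call a graph \emph{$\beta$-expanding} if every independent set $I$ has at least $\beta|I|$ neighbors. An independent set in such a graph contains at most a fraction $1/(1+\beta)$ of the vertices. In the categorical product $F\times F'$, two pairs are adjacent when they are adjacent in both coordinates. The next lemma is due to T\'oth \cite{T}, who built on an idea of Zhu \cite{Z}. We include a proof for completeness.

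\begin{lemma}
Let $\beta\ge1$. If $F$ and $F'$ are $\beta$-expanding, then so is $F\times F'$.
\end{lemma}

\noindent\underline{Proof.} For a set $X$ of pairs, let $N_i(X)$ consist of the pairs obtained from a member of $X$ by replacing its $i$th coordinate with a neighbor. The set of neighbors of $X$ in the product is $N(X)=N_2(N_1(X))$. Given an independent set $U$, put
\[
W=N_1(U),\qquad X=U\setminus W,\qquad Y=W\setminus N(U)=W\setminus N_2(W).
\]
With the second coordinate fixed, $X$ is independent in $F$. With the first coordinate fixed, $Y$ is independent in $F'$. So $|N_1(X)|\ge\beta|X|$ and $|N_2(Y)|\ge\beta|Y|$.

The set $Y$ contains $U\cap W$ and $N_1(X)\setminus N(U)$. These are disjoint, since $N_1(X)$ misses $U$. The set $N(U)$ contains $N_2(Y)$ and $N_1(X)\cap N(U)$. These are also disjoint, since a common point would put a member of $Y$ in $N_2(N_1(X))\subset N(U)$. As $\beta\ge1$, we get
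\[
|N(U)|\ge\beta|Y|+|N_1(X)\cap N(U)|\ge\beta|U\cap W|+|N_1(X)|\ge\beta|U|.
\]
\hfill$\Box$

\begin{lemma}
For every $0<\eta\le1/20$ there are $c_1,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $b=\lfloor\eta/\delta^2\rfloor$. Let $G$ be the random graph on $[1,b]$ with edge probability $\delta$. Then, with probability at least $1-e^{-c_1/\delta}$, the graph $J(G)$ is $\beta$-expanding for $\beta=1/((1+14\eta)\delta)$.
\end{lemma}

\noindent\underline{Proof.} In this proof $\eta$ is fixed, $\delta$ tends to $0$, and implicit constants may depend on $\eta$. Put
\[
d=\delta b,\qquad u=\lceil(1+10\eta)d\rceil,\qquad T=d^{2/3},\qquad h=\lceil3d^{1/3}\rceil.
\]
Then $d=\Theta(1/\delta)$, $b=O(d^2)$, $u\le2d$ and $u\delta\le1/10$. There are $e^{O(d\log d)}$ sets $U$ of $u$ vertices. For such a set write $t_z=|N[z]\cap U|$. We show that each of the following four statements fails with probability $e^{-\Omega(d)}$.

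\medskip
(1) Every vertex $z$ has $|N[z]|\le(1+\eta)d$.

\smallskip
(2) Every set $Z$ of at most $h$ vertices has $\sum_x\max(|N[x]\cap Z|-1,0)\le\eta d$.

\smallskip
(3) Every set $U$ of $u$ vertices has $\sum_{z\in U}t_z\le d^{7/6}$.

\smallskip
(4) Every set $U$ of $u$ vertices has $\sum_{z\notin U,\ t_z\le T}\binom{t_z}{2}\le2\eta u^2$.
\medskip

\noindent\underline{Proof of (1)--(4).} Statement (1) is Chernoff's bound.

In (2), the vertices $x\in Z$ contribute at most $h^2=o(d)$. The terms $Y_x$ with $x\notin Z$ are independent, and
\[
\E e^{Y_x}\le1+\sum_{r\ge2}\frac{(eh\delta)^r}{r!}\le1+(eh\delta)^2.
\]
Since $b\delta^2\le\eta$, Markov's inequality shows that their sum exceeds $\eta d/2$ with probability at most $\exp(-\eta d/2+O(h^2))$. There are only $e^{o(d)}$ choices of $Z$.

If (3) fails, then $U$ spans at least $d^{7/6}/3$ edges. The expected number is $O(d)$, so for each $U$ this has probability $e^{-\Omega(d^{7/6})}$.

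For (4), fix $U$. For $z\notin U$ let $X_z=\binom{t_z}{2}$ if $t_z\le T$, and $X_z=0$ otherwise. These variables are independent, and $X_z/T\le t_z/2$. Using $e^y\le1+ye^y$, we get
\[
\E e^{X_z/T}\le1+\frac1T\,\E\left[\binom{t_z}{2}e^{t_z/2}\right]
=1+\frac eT\binom u2\delta^2\bigl(1+\delta(\sqrt e-1)\bigr)^{u-2}
\le1+\frac{3u^2\delta^2}{2T}.
\]
So $\E\exp(\sum X_z/T)\le\exp(3\eta u^2/(2T))$. The sum in (4) therefore exceeds $2\eta u^2$ with probability at most $\exp(-\eta u^2/(2T))=e^{-\Omega(d^{4/3})}$. Union bounds over $U$ finish the proof of (1)--(4).

\medskip
Assume (1)--(4), and suppose that $J(G)$ has an independent set $U$ of size $u$. Every pair in $U$ lies in some $N[z]$, so
\[
\binom u2\le\sum_z\binom{t_z}{2}.\tag{5}
\]
By (2), $\sum_{z\in Z}t_z\le u+\eta d<3d$ whenever $|Z|\le h$. Hence fewer than $h$ vertices have $t_z>T$, and their values $t_z$ have sum at most $u+\eta d$. By (1), their contribution to the right side of (5) is at most
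\[
\tfrac12(1+\eta)d\,(u+\eta d)\le\frac{(1+\eta)^2}{1+10\eta}\cdot\frac{u^2}{2}\le(1-5\eta)\frac{u^2}{2}.
\]
By (3) and (4), the other vertices contribute at most $Td^{7/6}+2\eta u^2=2\eta u^2+o(u^2)$. The total is at most $(1-\eta+o(1))u^2/2$, which contradicts (5).

Thus every independent set $I$ of $J(G)$ has $|I|\le(1+10\eta)\delta b$. On the other hand, by (1) each vertex is within distance two in $G$ of at most $(1+\eta)^2d^2\le2\eta b$ vertices. So a nonempty $I$ has at least $(1-2\eta)b$ neighbors in $J(G)$. The lemma follows, because $(1+10\eta)/(1-2\eta)\le1+14\eta$. \hfill$\Box$

\begin{theorem}
For every $\eps>0$ there is $c>0$ such that, if $k\ge2$, $1\le p\le ck/\log k$, and $n$ is sufficiently large in terms of $k$ and $\eps$, then
\[
\frac{pn}{k}\le f_2(n,k,p)\le(1+\eps)\frac{pn}{k}.
\]
\end{theorem}

\noindent\underline{Proof.} Let $\eta=\min(\eps/16,1/20)$ and $\delta=p/k$, and take $b$ and $\beta$ from Lemma 4. Choosing $c$ small ensures that
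\[
\delta<\delta_0,\qquad\beta\ge1,\qquad k\ge1/\delta\ge2/\eta,\qquad e^{-c_1/\delta}\le k^{-6}.
\]

Let $L=k^2$. For each $1\le i\le j\le L$, choose a symmetric $b\times b$ matrix $M_{ij}=M_{ji}$. All entries on or above the diagonals of these matrices are independent, uniformly random colors. For a set $S$, let $G_{ij}(S)$ be the graph on $[1,b]$ that joins distinct $x$ and $y$ when $M_{ij}(x,y)\in S$. Call the pair $i\le j$ \emph{bad for $S$} if $J(G_{ij}(S))$ is not $\beta$-expanding.

\medskip
(1) The matrices can be chosen so that every $S$ has fewer than $p$ bad pairs.
\medskip

\noindent\underline{Proof of (1).} For fixed $S$, the graphs $G_{ij}(S)$ with $i\le j$ are independent copies of the random graph in Lemma 4. Each pair is bad with probability at most $k^{-6}$. So the probability that some $S$ has $p$ bad pairs is at most $k^p(L^2k^{-6})^p=k^{-p}<1$. This proves (1).

\medskip
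Fix such matrices. A \emph{type} is a pair $(i,x)$ with $i\in[1,L]$ and $x=(x_1,\ldots,x_L)\in[1,b]^L$, and we call $i$ its \emph{level}. There are $m=Lb^L$ types. Assign types to the vertices of $K_n$, using each type at most $\lceil n/m\rceil$ times. An edge between vertices of types $(i,x)$ and $(j,y)$ receives the color
\[
M_{ij}(x_j,y_i).
\]
This rule is symmetric in the two ends, and it also applies when the levels or the types coincide. Thus a vertex has a separate coordinate for each level, and its edges to that level depend on no other coordinate of it.

Let $H$ be a diameter two subgraph with colors in $S$, and write $G_{ij}=G_{ji}$ for $G_{ij}(S)$.

\medskip
(2) For each $i$, the vectors $x$ such that $H$ has a vertex of type $(i,x)$ form an independent set in $J(G_{i1})\times\cdots\times J(G_{iL})$.
\medskip

\noindent\underline{Proof of (2).} Suppose $x$ and $y$ are adjacent in this product, and take vertices of types $(i,x)$ and $(i,y)$. The edge between them has color $M_{ii}(x_i,y_i)$. This color is not in $S$, because $x_i$ and $y_i$ are distinct and nonadjacent in $G_{ii}$. Suppose a vertex of type $(j,z)$ is joined to both by colors in $S$. Then $M_{ij}(x_j,z_i)$ and $M_{ij}(y_j,z_i)$ are in $S$, so $z_i\in N[x_j]\cap N[y_j]$ in $G_{ij}$. This is impossible, since $x_j$ and $y_j$ are adjacent in $J(G_{ij})$. So the two vertices cannot both lie in $H$. This proves (2).

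\medskip
By (1), all but at most $2p$ levels belong to no bad pair. For each such level the product in (2) is $\beta$-expanding, by Lemma 3. So $H$ meets at most a fraction $1/(1+\beta)\le(1+14\eta)\delta$ of the types of that level. The exceptional levels hold at most a fraction $2p/L=2\delta/k\le\eta\delta$ of all types. Therefore
\[
|V(H)|\le(1+15\eta)\,\delta m\lceil n/m\rceil\le(1+16\eta)\,\delta n
\]
for large $n$. Q.E.D.

\section{Diameter Three}

We first recall why diameter four gives the quadratic gain of \cite{LMP}. Let $p\ge2$ and $s=\lfloor p/2\rfloor$, and let $A$ be the vertex set of a largest $s$-colored star. Every vertex $y\notin A$ sends more than $s$ colors to $A$, since otherwise it is the center of a larger such star. A random set of $s$ further colors joins $y$ to $A$ with probability at least $1-e^{-s^2/k}$. Hence $f_4(n,k,p)\ge(1-e^{-s^2/k})n$.

For diameter three we replace the star by a clique, which can have only about $\sqrt p$ vertices.

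\begin{lemma}
Let $p\ge2$, $s=\lfloor p/2\rfloor$ and $t=\lfloor\sqrt p\rfloor$. Then $f_3(n,k,p)\ge\frac12(1-e^{-st/k})n$.
\end{lemma}

\noindent\underline{Proof.} We may assume that every $t$-colored star has fewer than $n/2$ vertices. Choose vertices $x_1,\ldots,x_t$ independently and uniformly. For a vertex $y$, let $D_y\le t$ be the number of distinct colors on the edges from $y$ to these vertices. Each $x_i$ supplies a new color with conditional probability at least $1/2$, so $\E D_y\ge t/2$.

Now choose $s$ colors at random. Given the $x_i$, the probability that one of these colors joins $y$ to some $x_i$ is at least
\[
1-e^{-sD_y/k}\ge\frac{D_y}{t}\,(1-e^{-st/k}).
\]
So for some choice at least $\frac12(1-e^{-st/k})n$ vertices are joined in this way. These edges and the clique on the $x_i$ form a subgraph of diameter at most three. It uses at most $s+\binom t2\le p$ colors. \hfill$\Box$

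\medskip
For the upper bound we blow up a random coloring, as is done for connected subgraphs in \cite{ABCK}. Counting short paths by means of an orientation is an idea from the degree--diameter problem for sparse graphs \cite{PW}.

\begin{theorem}
For every $0<\eps<1/2$ there are $c,C>0$ such that, if $1\le p\le k^{1/2-\eps}$ and $n$ is sufficiently large in terms of $k$, then
\[
c\,\frac{p^{3/2}n}{k}\le f_3(n,k,p)\le C\,\frac{p^{3/2}n}{k}.
\]
\end{theorem}

\noindent\underline{Proof.} The lower bound follows from Lemma 5, or from a star if $p=1$. For the upper bound we may assume that $k$ is large in terms of $\eps$. Put
\[
q=p/k,\qquad m=\lceil k^{1+\eps/4}/\sqrt p\,\rceil,\qquad\Delta=qm=(1+o(1))\,k^{\eps/4}\sqrt p .
\]
Color the edges of $K_m$ independently and uniformly. Let $G_S$ be the graph of edges with colors in $S$, and call a vertex \emph{heavy} if its degree in $G_S$ exceeds $12\Delta$. With positive probability the following hold for every $S$.

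\medskip
(1) At most $4p\log_2k$ edges of $G_S$ have a heavy end.

\smallskip
(2) Any $v$ vertices span at most $a(v)(v+p)$ edges of $G_S$, where $a(v)=\frac{10}{\eps}(1+k^{\eps/2}qv)$.
\medskip

\noindent\underline{Proof of (1) and (2).} If (1) fails and there are $h$ heavy vertices, then at least $x=\max(6h\Delta,\,4p\log_2k)$ edges meet them. For a fixed $S$ and a fixed set of $h$ vertices, the expected number of such edges is at most $h\Delta$. So the probability of this event is at most $2^{-x}\le2^{-3h\Delta}k^{-2p}$. Summing over the at most $m^hk^p$ choices and over $h\ge1$ gives $o(1)$.

In (2), the expected number of edges is at most $qv^2/2$. So for fixed $S$ and a fixed set of $v$ vertices, the probability of failure is at most $(k^{-\eps/2})^{a(v)(v+p)}\le k^{-5(v+p)}$. Since $m\le k^2$, the union bound again gives $o(1)$.

\medskip
Fix such a coloring. Let $H\subset G_S$ have diameter at most three and $u$ vertices. Suppose that $u\ge K\Delta\sqrt p$, where $K$ is large in terms of $\eps$, and write $a=a(u)$.

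Repeatedly remove from $H$ a vertex of current degree at most $4a$, orienting its remaining edges away from it. Call what is left the \emph{core}. If the core has $v>0$ vertices, then (2) gives $2av<a(v+p)$. So the core has fewer than $p$ vertices and at most $2ap$ edges. All other edges of $H$ are oriented, with out-degrees at most $4a$.

Let $U$ consist of the vertices of $H$ that are outside the core, are not heavy, and have no heavy neighbor. By (1),
\[
|U|\ge u-p-8p\log_2k\ge u/2.
\]
Any two vertices of $U$ are joined in $H$ by a path with at most three edges, and no vertex of this path is heavy. If the path uses an edge of the core, that edge is the middle one of three. There are at most $2ap(12\Delta)^2$ such paths. Otherwise the path can be traversed in a direction in which at most one step goes against the orientation. There are $O(u\Delta a^2)$ such paths. Hence $u^2=O(u\Delta a^2+ap\Delta^2)$, and substituting for $a$ gives
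\[
1=O_\eps\!\left(\frac\Delta u+k^\eps q^2\Delta u+\frac{p\Delta^2}{u^2}+\frac{k^{\eps/2}qp\Delta^2}{u}\right).
\]
The first and third terms are at most $1/K$. Since $u\le m$, the second is at most $k^\eps q\Delta^2=O(k^{-\eps/2})$. The fourth is at most $k^{\eps/2}q\Delta\sqrt p=O(k^{-5\eps/4})$. This is a contradiction when $K$ and $k$ are large. Thus $u<K\Delta\sqrt p=Kp^{3/2}m/k$.

Finally, replace each vertex of $K_m$ by a class of at most $\lceil n/m\rceil$ vertices. Edges between classes inherit their colors, and edges within classes are colored arbitrarily. Contracting the classes does not increase distances. So a $p$-colored subgraph of diameter at most three meets at most $Kp^{3/2}m/k$ classes, and for $n\ge m$ it has at most $2Kp^{3/2}n/k$ vertices. Q.E.D.

\begin{thebibliography}{99}

\bibitem{ABCK} N. Alon, M. Buci\'c, M. Christoph and M. Krivelevich, The power of many colours, arXiv:2308.15387.

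\bibitem{EF} P. Erd\H os and T. Fowler, Finding large $p$-colored diameter two subgraphs, \emph{Graphs Combin.} 15 (1999), 21--27.

\bibitem{F} T. Fowler, Finding large monochromatic diameter two subgraphs, arXiv:math/9908170.

\bibitem{L} S. Letzter, Large monochromatic triple stars in edge colourings, \emph{J. Graph Theory} 80 (2015), 323--328.

\bibitem{LMP} H. Liu, R. Morris and N. Prince, Highly connected multicoloured subgraphs of multicoloured graphs, \emph{Discrete Math.} 308 (2008); arXiv:math/0702369.

\bibitem{M} D. Mubayi, Generalizing the Ramsey problem through diameter, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{PW} G. Pineda-Villavicencio and D. R. Wood, The degree-diameter problem for sparse graph classes, \emph{Electron. J. Combin.} 22 (2015).

\bibitem{T} \'A. T\'oth, Answer to a question of Alon and Lubetzky about the ultimate categorical independence ratio, \emph{J. Combin. Theory Ser. B} 108 (2014); arXiv:1112.6172.

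\bibitem{Z} X. Zhu, The fractional version of Hedetniemi's conjecture is true, \emph{European J. Combin.} 32 (2011), 1168--1175.

\end{thebibliography}

\end{document}
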